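# The sharp degree threshold for unimodality of independence polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every sufficiently large graph of maximum degree at most 5 has a unimodal independence polynomial. This fails for maximum degree 6, even for connected bipartite graphs of arbitrarily large girth. We also disprove the Levit–Mandrescu conjecture that very well-covered graphs have unimodal independence polynomials. For sufficiently large graphs the conjecture holds up to maximum degree 8, and it fails at 9. Both thresholds are instances of one theorem: for large graphs of bounded degree, unimodality is lost at the uniqueness threshold of the hard-core model.

## 1. Introduction

Let $i_k(G)$ be the number of independent $k$-sets of a graph $G$, and let $Z_G(t)=\sum_k i_k(G)t^k$. Call $G$ *unimodal* if $(i_k(G))_k$ is nondecreasing and then nonincreasing. Alavi, Malde, Schwenk and Erdős [1] showed that in general $i_1,\dots,i_\alpha$ can appear in any order, where $\alpha$ is the independence number. The main question since then has been which restrictions on $G$ force unimodality.

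Claw-free graphs, and hence graphs of maximum degree 2, are unimodal [14, 6]. Large forests were recently shown to be unimodal by Fang, Lu, Nevo, Yao and Zheng [9], and all forests by Li, Vallier and Zhang [18]. Galvin [12] obtained partial results for regular bipartite graphs. Unimodality fails for bipartite graphs [2] and for well-covered graphs [19, 7]. We know of no earlier result deciding, for any fixed $\Delta\ge3$, whether all large graphs of maximum degree $\Delta$ are unimodal.

A graph without isolated vertices is *very well-covered* if every maximal independent set contains exactly half of the vertices. An example is the *leafy extension* $G^*$, obtained by attaching a leaf to every vertex of $G$. Levit and Mandrescu [17] conjectured that very well-covered graphs are unimodal. Their independence sequences are known to be nondecreasing up to $\lceil\alpha/2\rceil$ [19] and nonincreasing from $\lceil(2\alpha-1)/3\rceil$ [17]. Levit [16] proved log-concavity for well-covered forests. Brown and Cameron [4] proved that for each $G$, the $r$-fold leafy extension $G^{r*}$ is unimodal once $r$ exceeds a bound depending on the zeros of $Z_G$.

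### Results

Put $G^{0*}=G$ and
$$\lambda_c(\Delta)=\frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^{\Delta}}.$$
A sequence $(a_k)$ has *$p$ peaks of depth $R$* if there are indices $k_1<l_1<k_2<\dots<l_{p-1}<k_p$ with $\min_i a_{k_i}> R\max_j a_{l_j}$.

**Theorem 1.** Fix integers $\Delta\ge3$ and $r\ge0$, and a real number $\lambda>0$.

**(a)** If $\lambda/(1+r\lambda)<\lambda_c(\Delta)$, then $(i_k(G^{r*})\lambda^k)_k$ is unimodal for every sufficiently large graph $G$ of maximum degree at most $\Delta$.

**(b)** If $\lambda/(1+\lambda)<\lambda_c(\Delta)$, then $(i_k(H)\lambda^k)_k$ is unimodal for every sufficiently large very well-covered graph $H$ of maximum degree at most $\Delta+1$.

**(c)** Suppose $\lambda/(1+r\lambda)>\lambda_c(\Delta)$. For all $p\ge2$ and $g$ there are $c>0$ and arbitrarily large connected bipartite graphs $G$, of maximum degree at most $\Delta$ and girth at least $g$, such that $(i_k(G^{r*})\lambda^k)_k$ has $p$ peaks of depth $e^{c|G|}$.

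Here $|G|$ is the number of vertices. Take $\lambda=1$ and note that
$$\lambda_c(5)=\tfrac{256}{243}>1>\tfrac{3125}{4096}=\lambda_c(6),\qquad \lambda_c(7)=\tfrac{46656}{78125}>\tfrac12>\tfrac{823543}{1679616}=\lambda_c(8).$$
Since $1/\lambda_c(\Delta)$ is never an integer, we obtain the following.

**Corollary 2.**

1. All sufficiently large graphs of maximum degree at most $\Delta$ are unimodal if and only if $\Delta\le5$.
2. All sufficiently large very well-covered graphs of maximum degree at most $\Delta$ are unimodal if and only if $\Delta\le8$. In particular, the Levit–Mandrescu conjecture is false.
3. For $\Delta\ge3$, the graph $G^{r*}$ is unimodal for all sufficiently large $G$ of maximum degree at most $\Delta$ if and only if $r\ge\lfloor1/\lambda_c(\Delta)\rfloor$.

In each case the counterexamples can be taken connected and bipartite, with arbitrarily large girth and arbitrarily many peaks.

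In part 1, unimodality cannot be strengthened to log-concavity, even for $\Delta=3$. This follows from Theorem 1(c) with $r=0$ and $\lambda>4$.

Without a degree bound, the number of leafy extensions needed to make every $n$-vertex graph unimodal is $(1+o(1))\log_2n$.

**Theorem 3.** There is an absolute constant $C$ such that the following hold for $n,r\ge1$. If $2^r\ge Cn$, then $G^{r*}$ is unimodal for every $n$-vertex graph $G$. If $Cr^62^r\le n$, then $G^{r*}$ is not unimodal for some $n$-vertex graph $G$.

### Method

Below the threshold, a Fourier estimate of the kind used by Jain, Perkins, Sah and Sawhney [15] gives log-concavity until slightly past the mode (compare [9]). The remaining coefficients need not be log-concave. We show that they decrease by a switching argument, in the spirit of the equivalence of ensembles [13].

Above the threshold, we use the two-phase gadgets of Sly [21] and Sly and Sun [22], wired together as in [5]. The two phases have the same density by symmetry, so they do not by themselves produce two peaks. We separate them using *amplifiers*, graphs in which one vertex has an arbitrarily large effect on the expected size of the independent set. The construction of amplifiers borrows from [11] the idea of comparing gadgets with almost equal fields but different effects on that size.

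## 2. Notation and quoted results

The *hard-core model* with activities $(t_v)$ chooses an independent set $I$ with probability $\prod_{v\in I}t_v/Z_G((t_v))$, where $Z_G((t_v))$ is the normalizing sum. Vertices of $I$ are *occupied*, and the others are *vacant*.

When all activities equal $t$, write $\mathbb E_t$ for expectation and $D=t\,\frac{d}{dt}$. Then $m_G(t):=\mathbb E_t|I|=D\log Z_G$, and the variance of $|I|$ is $Dm_G$. The probability that $v$ is vacant is $\theta_{G,v}=Z_{G-v}/Z_G$, and
$$\frac1{1+t}\le\theta_{G,v}\le1-\frac{t}{(1+t)^{\deg v+1}}.\tag{1}$$
The lower bound also holds conditionally on the states of any other vertices.

We use four published results. Throughout, $\Delta\ge3$.

**Theorem W** (Weitz [23, §§3–4]). Let $y<\lambda_c(\Delta)$ and $\varepsilon>0$. There is $\ell$ with the following property. Suppose two graphs of maximum degree at most $\Delta$, with activities in $[0,y]$, have the same ball of radius $\ell$ about $v$, including activities. Then the two occupation probabilities of $v$ differ by at most $\varepsilon$.

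**Theorem PR** (Peters and Regts [20, Theorem 4.2]). For $y<\lambda_c(\Delta)$ there is $\delta>0$ such that $Z_G((t_v))\ne0$ whenever $G$ has maximum degree at most $\Delta$, $|t_v|\le y$ and $|\arg t_v|<\delta$ for all $v$.

**Theorem F** (Favaron [10]). A very well-covered graph has a perfect matching $v\leftrightarrow v'$ such that, for every $v$, each neighbour of $v$ is distinct from and adjacent to each neighbour of $v'$.

**Theorem SS** (Sly and Sun [22, §4]). For $\lambda>\lambda_c(\Delta)$ there are $0<q_-<q_+<1$ with the following property. For all $k,g\ge1$ and $\eta>0$ there are:

- a bipartite graph $F$ of maximum degree at most $\Delta$ and girth at least $g$;
- sets $T^+,T^-$ of $k$ *terminals* each, on opposite sides of $F$, with all terminals of degree at most $\Delta-1$ and at mutual distance at least $g$;
- a *phase* $s(I)\in\{+,-\}$ for each independent set $I$ of $F$,

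such that at activity $\lambda$, for each sign $s$ and each $\tau\subseteq T=T^+\cup T^-$,
$$1-\eta\le\frac{\mathbb P(s(I)=s,\ I\cap T=\tau)}{\frac12\mu^s(\tau)}\le1+\eta.\tag{2}$$
Here $\mu^s$ is the product measure that occupies each vertex of $T^s$ with probability $q_+$ and each vertex of $T^{-s}$ with probability $q_-$.

The girth and distance conditions are an immediate addition to the statement in [22]. There $F$ is the bipartite double cover of a random $\Delta$-regular graph from which boundedly many random edges have been deleted, and (2) holds with probability tending to 1. The deleted edges are far apart with probability tending to 1. The regular graph has girth greater than $g$ with probability bounded away from 0 [3]. On the intersection of these events, all the stated properties hold.

**Leafy extensions.** The graph $G^{r*}$ is obtained by rooting a copy of a fixed $2^r$-vertex tree at each of the $n$ vertices of $G$. By induction on $r$, as in [4, Proposition 2.1], the independent sets $I$ with $I\cap V(G)=J$ have generating function
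$$Q_r(t)^n\Big(\frac t{1+rt}\Big)^{|J|},\qquad Q_r(t)=(1+rt)\prod_{j=1}^{r-1}(1+jt)^{2^{r-j-1}}.\tag{3}$$
So at activity $t$, the set $J$ follows the hard-core model on $G$ at activity $t/(1+rt)$. Given $J$, the trees are independent, and the expected number of occupied vertices in the tree at $v$ is
$$D\log Q_r(t)+\frac{\mathbf 1_{v\in J}}{1+rt}.\tag{4}$$

## 3. A criterion for unimodality

**Proposition 4.** Let $0<\lambda<\Lambda$. Let $\mathcal C$ be a class of graphs of maximum degree at most $d$, each with a partition of its vertices into *cells*. Assume:

**(Z)** Each $t\in(0,\Lambda]$ has a complex neighbourhood in which no $Z_G$ with $G\in\mathcal C$ vanishes.

**(M)** For each $\varepsilon>0$ there is $b$ such that every cell $C$ of every $G\in\mathcal C$ lies in a set $B$ of at most $b$ vertices with
$$\Big|\mathbb E_t\big(|I\cap C|\ \big|\ I\setminus B=\tau\big)-\mathbb E_t|I\cap C|\Big|\le\varepsilon$$
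for all $t\in(0,\Lambda]$ and all independent sets $\tau\subseteq V(G)\setminus B$.

Then $(i_k(G)\lambda^k)_k$ is unimodal for all sufficiently large $G\in\mathcal C$.

*Proof.* Write $n=|G|$, $m=m_G$ and $\rho_k=i_{k+1}/i_k$ for $0\le k\le\alpha$. All estimates are uniform over $\mathcal C$.

**Step 1: small $k$.** Counting extensions gives $(k+1)\rho_k\ge n-(d+1)k$. So we may fix $t_0\in(0,\lambda)$ such that, for large $n$, we have $\rho_k>1/\lambda$ whenever $k\le t_0n$. This covers all $k\le m(t_0)$.

**Step 2: $\rho_k<\rho_{k-1}$ for $m(t_0)\le k\le m(\Lambda)$.** For $t\in[t_0,\Lambda]$, let $\varphi(\xi)=\mathbb E_te^{\mathrm i\xi|I|}$ and let $\sigma^2$ be the variance of $|I|$.

Choose a set $S$ of at least $n/(d^2+1)$ vertices at mutual distance at least 3. Let $U$ be the number of vertices of $S$ with no occupied neighbour. Given $I\setminus S$, these $U$ vertices are occupied independently with probability $t/(1+t)$. The vertices of $S$ have disjoint neighbourhoods, so $U$ stochastically dominates $\mathrm{Bin}(|S|,(1+t)^{-d})$. Hence for some $c>0$,
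$$|\varphi(\xi)|\le\mathbb E_t\left|\frac{1+te^{\mathrm i\xi}}{1+t}\right|^U\le e^{-cn\xi^2}\qquad(|\xi|\le\pi).\tag{5}$$
Expanding at $\xi=0$ gives $\sigma^2\ge2cn$.

We have $\varphi(\xi)=\prod_\zeta(te^{\mathrm i\xi}-\zeta)/(t-\zeta)$, where the product is over the at most $n$ zeros of $Z_G$. By (Z) and compactness, these zeros stay a fixed distance from $[t_0,\Lambda]$. Therefore $\sigma^2=O(n)$ and, in a fixed neighbourhood of 0,
$$\log\varphi(\xi)=\mathrm i\,m(t)\xi-\sigma^2\xi^2/2+O(n|\xi|^3).$$

Choose $t$ with $m(t)=k$, and put $p_j=i_jt^j/Z_G(t)$. Fourier inversion gives
$$2p_k-p_{k-1}-p_{k+1}=\frac1{2\pi}\int_{-\pi}^{\pi}(2-2\cos\xi)\,\varphi(\xi)e^{-\mathrm ik\xi}\,d\xi=\frac{1+o(1)}{\sqrt{2\pi}\,\sigma^3}.\tag{6}$$
For the last equality, substitute $\xi=u/\sigma$ and use (5) for dominated convergence. Thus $p_k>(p_{k-1}+p_{k+1})/2\ge\sqrt{p_{k-1}p_{k+1}}$ for large $n$, which is the claim.

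**Step 3: $\rho_k<1/\lambda$ for $m(\Lambda)\le k\le\alpha$.** Fix $\lambda<\lambda_1<\lambda_2<\Lambda$. The lower bound on the variance gives $c_1>0$ with
$$k-m(\lambda_2)\ge c_1n.\tag{7}$$
Now let $I$ be a *uniformly random independent $k$-set*. Let $Y$ be $1/k$ times the number of vertices that can be added to $I$. Then $0\le Y\le1/c_1$ and $\rho_k=\frac k{k+1}\mathbb EY$. We show that $I$ behaves locally like the hard-core model at the random activity $1/Y$.

Fix $\varepsilon>0$, a cell $C$, and a set $B$ as in (M). Let $W$ consist of $B$ and all its neighbours. For an independent set $K\subseteq W$, a vertex $u\in K\cap B$, and a Lipschitz function $h$, we claim that
$$\mathbb E\big[h(Y)\mathbf 1_{I\cap W=K-u}\big]=\mathbb E\big[Yh(Y)\mathbf 1_{I\cap W=K}\big]+O(1/n).\tag{8}$$
Indeed, $(I,w)\mapsto(I+u-w,w)$ is a bijection between

- the pairs $(I,w)$ with $I\cap W=K-u$ and $w\in I\setminus W$, and
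- the pairs $(I',w)$ with $I'\cap W=K$, where $w\notin W$ can be added to $I'$.

Each $I$ lies in $k-O(1)$ pairs, and each $I'$ lies in $kY(I')-O(1)$ pairs. Also $|Y(I)-Y(I')|\le2(d+1)/k$. Summing $h(Y(I))$ over the pairs and dividing by $ki_k$ gives (8).

If $h$ vanishes on $[0,1/\lambda_2]$, then $h(y)/y$ is again Lipschitz. Let $\tau\subseteq W\setminus B$ and $J\subseteq B$, with $\tau\cup J$ independent. Iterating (8) gives
$$\mathbb E\big[h(Y)\mathbf 1_{I\cap W=\tau\cup J}\big]=\mathbb E\big[Y^{-|J|}h(Y)\mathbf 1_{I\cap W=\tau}\big]+O(1/n).\tag{9}$$

Let $\psi$ equal 0 on $[0,1/\lambda_2]$, equal 1 on $[1/\lambda_1,\infty)$, and be linear in between. Define
$$e_\tau(t)=\frac{\sum_J|J\cap C|\,t^{|J|}}{\sum_Jt^{|J|}},$$
where the sums are over $J\subseteq B$ with $\tau\cup J$ independent. This is the conditional expectation appearing in (M).

Apply (9) with $h(y)=\psi(y)\big(|J\cap C|-e_\tau(1/y)\big)$ and sum over $J$. By the definition of $e_\tau$, the main terms on the right sum to zero. Summing also over $\tau$, and using (M), we get
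$$\Big|\mathbb E\big[\psi(Y)\big(|I\cap C|-m_C(1/Y)\big)\big]\Big|\le\varepsilon+O_\varepsilon(1/n),$$
where $m_C(t)$ is the hard-core expectation of $|I\cap C|$ at activity $t$. The error is uniform: since $|W|\le(d+1)b$, only finitely many functions $h$ occur.

Now sum over the cells. When $\psi(Y)>0$ we have $1/Y<\lambda_2$, so (7) gives
$$c_1n\,\mathbb E\psi(Y)\le\mathbb E\big[\psi(Y)(k-m(1/Y))\big]\le\varepsilon n+O_\varepsilon(1).$$
Hence $\mathbb EY\le1/\lambda_1+\mathbb E\psi(Y)/c_1<1/\lambda$ if $\varepsilon$ is small and $n$ is large. This proves Step 3.

Finally, let $k_0$ be the least index with $\rho_{k_0}\le1/\lambda$. By Step 1, $k_0>m(t_0)$. By Steps 2 and 3, $\rho_k<1/\lambda$ for all $k>k_0$. ∎

## 4. Below the threshold

### Proof of Theorem 1(a)

Choose $\Lambda>\lambda$ with $\Lambda/(1+r\Lambda)<\lambda_c(\Delta)$. The graphs $G^{r*}$ have maximum degree at most $\Delta+r$. Take the attached trees as cells.

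By (3), $Z_{G^{r*}}(t)=Q_r(t)^nZ_G(t/(1+rt))$, so Theorem PR gives (Z). For the cell at $v$, let $B$ be the union of the trees rooted within distance $\ell+1$ of $v$. Conditioning on $I\setminus B$ leaves the ball of radius $\ell$ about $v$ in $G$ intact. So Theorem W and (4) give (M), and Proposition 4 applies. ∎

### Proof of Theorem 1(b)

We reduce $H$ exactly to a hard-core model with smaller degrees and smaller activities. Fix a matching as in Theorem F. Call two vertices *twins* if they have the same neighbourhood.

Suppose $u$ and $v$ are twins. Then $v'\in N(u)$, so Theorem F gives $N(u')\subseteq N(v')$. By symmetry, $u'$ and $v'$ are twins. Thus the twin classes come in matched pairs $A,A'$. We take the sets $C=A\cup A'$ as cells. Each cell induces $K_{j,j}$ for some $j=j_C\le\Delta+1$, and:

> $(*)$ Every vertex of $N(A)\setminus C$ is adjacent to every vertex of $N(A')\setminus C$, and none of these edges lies inside a cell.

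The first assertion is Theorem F. For the second, let $v\in A$, and suppose $a\in N(v)\setminus C$ and $b\in N(v')\setminus C$ lie in one cell. They are adjacent, so $b$ is a twin of $a'$, and hence $v'\in N(a')$. Theorem F for $aa'$ gives $N(a)\subseteq N(v')$, and for $vv'$ it gives $N(v')\subseteq N(a)$. So $a\in A'$, a contradiction.

Let $H^\circ$ be $H$ with all edges inside cells deleted. It has maximum degree at most $\Delta$. Put
$$\kappa_j(t)=\frac{(1+t)^{2j}}{2(1+t)^j-1},\qquad y_j(t)=\big(2-(1+t)^{-j}\big)^{1/j}-1.$$
If all vertices of each cell $C$ have activity $t_C>0$, then
$$Z_H\big((t_C)\big)=\prod_C\kappa_{j_C}(t_C)\cdot Z_{H^\circ}\big((y_{j_C}(t_C))\big).\tag{10}$$

To prove (10), process the cells one at a time. Fix an independent set outside the current cell $C$. By $(*)$ it blocks at most one of $A$ and $A'$, even after edges inside other cells have been deleted. Put $x=(1+t_C)^j$. The configurations in $C$ have total weight $2x-1$ if neither side is blocked, and $x$ otherwise. After we delete the edges of $C$ and change its activity to $y_j(t_C)$, these weights become $(2-1/x)^2$ and $2-1/x$. In both cases the old weight is $\kappa_j(t_C)$ times the new one. This proves (10).

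With $w=t/(1+t)$, the inequality $(1+w)^j+(1-w)^j\ge2$ shows that $0<y_j(t)\le w$. Choose $\Lambda>\lambda$ with $\Lambda/(1+\Lambda)<\lambda_c(\Delta)$. The finitely many functions $\kappa_j,y_j$ are analytic and nonzero near each $t>0$. So (10), continued analytically, and Theorem PR give (Z).

Differentiating the logarithm of (10) in $t_C$ gives
$$\mathbb E_H|I\cap C|=D\log\kappa_j(t)+\big(D\log y_j(t)\big)\,\mathbb E_{H^\circ}|I\cap C|.\tag{11}$$
The factor $D\log y_j$ is bounded on $(0,\Lambda]$, because $y_j$ has a simple zero at 0. Property $(*)$ is inherited by the subgraph induced on any union of cells, so (11) holds there too.

For (M), let $B$ be the union of the cells that have a vertex within distance $\ell+3$ of $C$. Given $I\setminus B=\tau$, we have the hard-core model on $H[B\setminus N(\tau)]$. If $\tau$ blocks one side $A$ of a cell in $B$, then by $(*)$ it blocks all of $N(A')$. So, apart from isolated vertices, this graph is $H[B']$, where $B'$ is the union of the cells of $B$ that miss $N(\tau)$.

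Cells have diameter at most 2, so $B'$ contains every vertex within distance $\ell$ of $C$. Apply (11) to $H$ and to $H[B']$, and compare $H^\circ$ with $H^\circ[B']$ by Theorem W. This gives (M), and Proposition 4 applies. ∎

## 5. Amplifiers

Fix $\lambda>\lambda_c(\Delta)$ and $g$. Let $\mathcal B$ be the class of bipartite graphs of maximum degree at most $\Delta$ and girth at least $g$. Functions of $t$ are evaluated at $t=\lambda$, after any differentiation. With $q_\pm$ as in Theorem SS, put
$$\gamma=q_+-q_-,\qquad f(x)=\log\frac{1-q_++q_+x}{1-q_-+q_-x}.$$
Then $f(1)=0$ and $f'\ge\gamma$ on $[0,1]$.

To *attach* a rooted graph $(A,o)$ to a vertex $u$ means to add a disjoint copy of $A$ and the edge $uo$. Up to normalization, this multiplies the weight of each configuration with $u$ occupied by $\theta_{A,o}$.

Suppose we start from $N$ copies of a gadget $F$, add edges between terminals, and attach rooted graphs to terminals. The joint law of the phases and terminal states is then reweighted by a function of the terminal states. The *ideal law* is obtained by applying the same reweighting to $N$ independent copies of $\frac12\mu^s(\tau)$. By (2),
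$$\text{true and ideal probabilities agree within a factor }\Big(\frac{1+\eta}{1-\eta}\Big)^N.\tag{12}$$

Define the *response* of $(A,o)$ to be
$$\chi(A,o)=m_A-m_{A-o}=-D\log\theta_{A,o}.$$

**Lemma 5.** The quantity $|\chi(A,o)|$ is unbounded over pairs with $A\in\mathcal B$ and $\deg o\le\Delta-1$.

*Proof.* Suppose it is bounded by $K$. Then $|D\theta_{A,o}|\le K$ for all such pairs.

Let $z_j$ be the independence polynomial of the path on $j$ vertices. Rooted at an end, this path has vacancy probability $x_j=z_{j-1}/z_j$. The recurrence $z_{j+1}=z_j+tz_{j-1}$ gives
$$\delta_j:=x_{j+1}-x_j=\frac{(-t)^{j+1}}{z_jz_{j+1}},\qquad z_j=\frac{\omega^{j+2}-(1-\omega)^{j+2}}{2\omega-1},\qquad\omega=\frac{1+\sqrt{1+4t}}2.$$
Since $1-2D\log\omega=(1+4t)^{-1/2}$,
$$L_j:=D\log|\delta_j|=\frac j{\sqrt{1+4\lambda}}+O(1)\longrightarrow\infty.\tag{13}$$

Fix $j$ and let $k=\lceil1/|\delta_j(\lambda)|\rceil$, so that $1\le k|\delta_j|\le2$. Take a gadget $F$ with $k+1$ terminals on each side, and fix $o\in T^+$. Form $G_0$ by attaching a $j$-vertex path to each of the other $k$ terminals of $T^+$ and to $k$ terminals of $T^-$. Form $G_1,\dots,G_k$ by lengthening the paths at $T^+$ to $j+1$ vertices, one at a time. Put $p_i=\theta_{G_i,o}$.

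Under the ideal law, the log-odds of phase $+$ are 0 in $G_0$. In $G_k$ they are $k(f(x_{j+1})-f(x_j))$, which has absolute value at least $\gamma$. Given the phase $\pm$, the vertex $o$ is occupied with ideal probability $q_\pm$. So the ideal values of $p_0$ and $p_k$ differ by at least $\frac\gamma2\tanh\frac\gamma2$. Taking $\eta$ small, (12) gives
$$|p_k-p_0|\ge c:=\tfrac\gamma4\tanh\tfrac\gamma2.\tag{14}$$

Suppose step $i$ changes the path at $u$, and let $G'$ be $G_i$ with that path removed. Put
$$a=\theta_{G',u},\qquad b_0=\theta_{G'-u,\,o},\qquad b_1=\theta_{G'-N[u],\,o}.$$
The last expression makes sense because $u$ and $o$ lie on the same side of $F$. When a path with vacancy probability $x$ is attached to $u$, the vertex $u$ is occupied with probability $(1-a)x/(a+(1-a)x)$. Conditioning on the state of $u$ therefore gives the identity of rational functions
$$p_i-p_{i-1}=\delta_jc_i,\qquad c_i=\frac{a(1-a)(b_1-b_0)}{(a+(1-a)x_j)(a+(1-a)x_{j+1})}.$$

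Each of $a,b_0,b_1,x_j,x_{j+1}$ is the vacancy probability of a vertex of degree at most $\Delta-1$ in a graph of $\mathcal B$. So each lies in $[1/(1+\lambda),1]$ and has $D$-derivative at most $K$ in absolute value. Hence $|Dc_i|\le K'$, where $K'$ depends only on $K$ and $\lambda$.

Differentiating $p_k-p_0=\delta_j\sum_ic_i$ and using (14), we get
$$2K\ge|D(p_k-p_0)|\ge|L_j|\,|p_k-p_0|-k|\delta_j|K'\ge c|L_j|-2K'.$$
For large $j$ this contradicts (13). ∎

## 6. Above the threshold

We keep the notation of Section 5.

**Proposition 6.** For every $\delta>0$ there are $c>0$ and arbitrarily large connected graphs $G\in\mathcal B$, each with numbers $a_+,a_-$, such that $d:=|a_+-a_-|\ge c|G|$ and the following hold at activity $\lambda$.

- Each of the two events $\big||I|-a_\pm\big|\le\delta d$ has probability at least $1/(3+\lambda)$.
- The probability that neither event occurs is at most $e^{-c|G|}$.

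Moreover, $G$ has at least two vertices of degree less than $\Delta$.

*Proof.* **Parameters.** There is $h>0$ such that, for arbitrarily large $N$, some cubic graph $\Gamma$ on $N$ vertices has at least $h|U|$ edges leaving every set $U$ with $|U|\le N/2$ [3]. Put
$$\phi=-f\Big(\frac1{1+\lambda}\Big),\quad\beta=\log\frac{(1-q_+q_-)^2}{(1-q_+^2)(1-q_-^2)},\quad c_0=\frac{\gamma\lambda}{(1+\lambda)^\Delta},\quad\varepsilon=\frac{\delta\gamma}{4(1+\lambda)}.$$
All four numbers are positive. Make the following choices, in order.

1. An integer $L$ with $\beta Lh\ge2\phi+1$.
2. An integer $k$ with $k\min(\varepsilon,2\varepsilon^2,c_0)>\log6$.
3. A gadget $F$ with $(3L+3)k$ terminals on each side. Take $\eta\le1/2$ so small that (2) forces any two terminals to be correlated. All terminals then lie in one component of $F$.
4. By Lemma 5, a rooted graph $(A,o)$ with $A\in\mathcal B$ and $\deg o\le\Delta-1$, whose response $\chi$ satisfies $|\chi|\ge2|F|/\varepsilon$. Passing to the component of $o$, we may assume that $A$ is connected.

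Finally let $N\to\infty$. Write $\theta=\theta_{A,o}$. By (1),
$$-\phi\le f(\theta)\le-c_0.\tag{15}$$

**Construction.** Take a copy $F_x$ of $F$ for each vertex $x$ of $\Gamma$. Using each terminal at most once, do the following.

- For each edge $xy$ of $\Gamma$, add $Lk$ disjoint edges between $T_x^+$ and $T_y^-$, and $Lk$ between $T_x^-$ and $T_y^+$.
- In each $T_x^+$, choose $k$ terminals, called *sensors*, and attach a copy of $(A,o)$ to each.
- In each $T_x^-$, reserve $2k$ terminals, and attach a leaf to $\ell_x$ of them. The numbers $\ell_x\in[0,2k]$ will be chosen below.

The resulting graph is bipartite, has maximum degree at most $\Delta$, and has unused terminals. A cycle not contained in one copy of $F$ or $A$ contains a path between two distinct terminals of some $F_x$. So the girth is at least $g$.

**The phases almost all agree.** In the ideal law, an edge of $\Gamma$ contributes the factor $(1-q_+q_-)^{2Lk}$ if its two phases agree. It contributes $((1-q_+^2)(1-q_-^2))^{Lk}$ if they disagree. So the ideal probability of a phase vector $s$ is proportional to
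$$w(s)=\exp\Big(\sum_{x:\,s_x=+}b_x-\beta Lk\,e(s)\Big),\qquad b_x=kf(\theta)+\ell_x\phi,$$
where $e(s)$ is the number of edges of $\Gamma$ whose phases disagree. By (15), $|b_x|\le2k\phi$. If $s$ differs from a constant vector $s^0$ in $u\le N/2$ places, then
$$w(s)\le e^{2k\phi u-\beta Lkhu}w(s^0)\le e^{-ku}w(s^0).\tag{16}$$
By (12) and a union bound, the true probability that both signs occur at least $\varepsilon N$ times is at most $6^Ne^{-\varepsilon kN}$. This is exponentially small, for every choice of the $\ell_x$.

**Balancing the phases.** Let $E_+$ be the event that more than half of the phases are $+$, and let $E_-$ be its complement.

If all $\ell_x=0$, then all $b_x\le-c_0k$, so (16) and (12) give $\mathbb P(E_+)\le6^Ne^{-c_0kN}=o(1)$. If all $\ell_x=2k$, then all $b_x\ge k\phi\ge c_0k$, and likewise $\mathbb P(E_-)=o(1)$.

Add the leaves one at a time. Each new leaf multiplies the weight of every existing configuration by 1 or by $1+\lambda$. So it changes the true odds of $E_+$ by a factor of at most $1+\lambda$. Stop as soon as these odds are at least 1. Then
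$$\mathbb P(E_+)\ge\frac1{2+\lambda},\qquad\mathbb P(E_-)\ge\frac1{2+\lambda}.\tag{17}$$

**The size of $I$.** Let $X$ be the number of occupied sensors. In the ideal law, the sensors are independent given the phases. A sensor in a copy of phase $\pm$ is occupied with probability
$$\pi_\pm=\frac{q_\pm\theta}{1-q_\pm+q_\pm\theta},\qquad\text{and}\qquad\pi_+-\pi_-\ge\gamma\theta\ge\frac\gamma{1+\lambda}.$$
By Hoeffding's inequality and (12), $X$ differs from its ideal conditional mean by more than $\varepsilon kN$ with true probability at most $2\cdot3^Ne^{-2\varepsilon^2kN}$. So, outside an event of exponentially small probability,
$$|X-\pi_\pm kN|\le2\varepsilon kN\quad\text{on }E_\pm.$$

Now condition on $I$ outside the copies of $A$. These copies become independent, and their expected total number of occupied vertices is $kNm_A-\chi X$. Since $A$ is fixed, Hoeffding's inequality shows that the total is within $\varepsilon kN|\chi|$ of this value, except with exponentially small probability. The rest of the graph has at most $2N|F|\le\varepsilon kN|\chi|$ vertices.

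Put $a_\pm=kN(m_A-\chi\pi_\pm)$. Then $d\ge kN|\chi|\gamma/(1+\lambda)$, which is linear in the order of the graph. Outside an event of exponentially small probability,
$$\big||I|-a_\pm\big|\le4\varepsilon kN|\chi|\le\delta d\quad\text{on }E_\pm.$$
Together with (17), this proves both probability bounds.

Finally, delete the components of the $F_x$ that contain no terminal. The graph becomes connected, and the law of $I$ on the remaining vertices is unchanged. The last estimate remains valid, since the vertices outside the copies of $A$ were accounted for only by an upper bound on their number. ∎

### Proof of Theorem 1(c)

Put $\lambda'=\lambda/(1+r\lambda)$ and $S=p-1$. Apply Proposition 6 at activity $\lambda'$ with $\delta=1/(10S)$. Take $S$ copies of the resulting graph. Join them in a row through $S-1$ new vertices of degree 2, using vertices of degree less than $\Delta$. This gives a connected graph $G\in\mathcal B$, of order $n$ say.

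Let $J$ follow the hard-core model on $G$ at activity $\lambda'$. The law of its restriction to the copies is within a factor $(1+\lambda')^S$ of the product law. Consider the $p$ points $ja_++(S-j)a_-$, for $0\le j\le S$, which are spaced $d=\Theta(n)$ apart. For each of them, $|J|$ lies within $d/10+S$ of it with probability bounded away from 0. With all but exponentially small probability, $|J|$ lies that close to one of them.

Now let $I$ follow the hard-core model on $G^{r*}$ at activity $\lambda$, so that $I\cap V(G)$ has the law of $J$. By (4), given $J$, the size $|I|$ is a sum of $n$ independent bounded variables, with total mean
$$n\,D\log Q_r(\lambda)+\frac{|J|}{1+r\lambda}.$$
Put $d'=d/(1+r\lambda)$. By Hoeffding's inequality, there are $p$ intervals of radius $d'/4$, with centres spaced $d'$ apart, with two properties. Each contains $|I|$ with probability $\Omega(1)$, and $|I|$ misses all of them with probability $e^{-\Omega(n)}$.

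Each interval therefore contains an integer of probability $\Omega(1/n)$, while the integers between the intervals have probability $e^{-\Omega(n)}$. These probabilities are proportional to $i_k(G^{r*})\lambda^k$. ∎

## 7. Proof of Theorem 3

We identify a polynomial having nonnegative coefficients with the probability law proportional to those coefficients. If all its zeros are real, this is the law of a sum of independent Bernoulli variables.

**Upper bound.** We may assume $r\ge2$. By (3), $Z_{G^{r*}}=PR$, where
$$P=(1+rt)^nZ_G\Big(\frac t{1+rt}\Big),\qquad R=\Big(\frac{Q_r}{1+rt}\Big)^n.$$
The polynomial $P$ has nonnegative coefficients and degree at most $n$. The polynomial $R$ has only real zeros and is divisible by $(1+t)^{n2^{r-2}}$. So its law $(p_j)$ has variance $\sigma^2\ge n2^{r-4}\ge Cn^2/16$. This law is unimodal, with a mode $j_0$ within 1 of its mean $m$ [8].

For Bernoulli sums, $|\varphi(\xi)|\le e^{-\sigma^2(1-\cos\xi)}$. The central limit theorem and the computation in (6) give, uniformly as $\sigma\to\infty$,
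$$2p_j-p_{j-1}-p_{j+1}=\frac{(1-z^2)e^{-z^2/2}+o(1)}{\sqrt{2\pi}\,\sigma^3},\qquad z=\frac{j-m}\sigma.$$
If $C$ is large, $(p_j)$ is therefore concave on $[j_0-n,j_0+n]$. The coefficients of $PR$ are then nondecreasing up to $j_0$, concave on $[j_0,j_0+n]$, and nonincreasing afterwards. So they are unimodal.

**Lower bound.** Put $x=1/(r+1)$. Let $G$ be the join of $aK_1$ and $bK_2$, where $a+2b=n$ and
$$1\le(1+x)^a/(1+2x)^b\le5.$$
Such a choice exists for large $n$, because increasing $b$ by 1 divides the ratio by $(1+x)^2(1+2x)<5$. With $w=t/(1+rt)$,
$$Z_{G^{r*}}=Q_r^n(1+w)^a+Q_r^n(1+2w)^b-Q_r^n.$$
At $t=1$ the first two terms are within a factor 5 of each other, and the third is an $e^{-\Omega(nx)}$ fraction of either. The first two terms are polynomials with only real zeros, so their laws have variance at most $\sigma^2:=n2^r$.

Put $\psi(x)=x/((1+x)\log(1+x))$. Its derivative is negative and bounded away from 0 on $(0,1]$. The means of the two laws differ by
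$$d=x\Big(\frac{ax}{1+x}-\frac{2bx}{1+2x}\Big)\ge x\,a\log(1+x)\big(\psi(x)-\psi(2x)\big)=\Omega(nx^3).$$
Thus $d^2/\sigma^2=\Omega(C)$.

By Chebyshev's inequality, the law of $Z_{G^{r*}}$ gives probability $\Omega(1/\sigma)$ to some integer within $2\sigma$ of each mean. The middle third of the interval between the means has probability $O(\sigma^2/d^2)$, so it contains an integer of probability $O(\sigma^2/d^3)$. For large $C$, the law is not unimodal. ∎

The case $r=1$ gives an elementary counterexample to the Levit–Mandrescu conjecture, independent of the four theorems quoted in Section 2.

## 8. What remains open

We have not computed how large the graphs in Theorem 1(a) and (b) must be. We do not know whether *every* graph of maximum degree at most 5 is unimodal. The critical case $\lambda/(1+r\lambda)=\lambda_c(\Delta)$ is also open, but it does not arise when $\lambda=1$.
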